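\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\begin{center}
{\large\bf The integral Hodge conjecture in codimension two\\
for hyperk\"ahler varieties of $K3^{[n]}$-type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $X$ be a projective variety of $K3^{[n]}$-type, $n\geq 3$. Assume that the endomorphism field of its transcendental Hodge structure is $\Q$ or imaginary quadratic, as it is for the very general member of every polarized family. We prove that the group of integral Hodge classes of degree four, modulo classes of algebraic cycles, has order at most $2$, and we give an explicit generator (Theorem \ref{thm-bound}).

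We then prove that the generator is algebraic if $n=3$, if the natural Brauer class of $X$ has odd order, or if $X$ is a moduli space of sheaves on a $K3$ surface and that order is not divisible by $4$ (Theorem \ref{thm-gamma}). The integral Hodge conjecture in codimension two follows for the very general member of infinitely many locally complete families in each dimension $2n\geq 6$.
}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The main results}

A smooth complex projective variety $X$ is of {\em $K3^{[n]}$-type} if it is a deformation of the Hilbert scheme $S^{[n]}$ of $n$ points on a $K3$ surface $S$. These are hyperk\"ahler varieties of dimension $2n$, and the polarized ones form countably many $20$-dimensional families. We assume throughout that $n\geq 3$.

Let $\Hdg^4(X)\subset H^4(X,\Z)$ be the group of classes of type $(2,2)$, and let $Z^4(X)$ be its quotient by the subgroup of {\em algebraic} classes, the classes of codimension two cycles with integer coefficients. The {\em integral Hodge conjecture} in codimension two asserts that $Z^4(X)=0$.

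Set $\Lambda:=H^2(X,\Z)$, with the Beauville--Bogomolov pairing. Let $\NS\subset\Lambda$ be the N\'eron--Severi lattice and $T$ its orthogonal complement.

\begin{condition}\label{cond}
Every self-adjoint endomorphism of the Hodge structure $T_\Q$ is a scalar.
\end{condition}

Equivalently, the endomorphism field of $T_\Q$ is $\Q$ or imaginary quadratic \cite{Za}. The very general member of each polarized family satisfies the condition.

The inverse of the pairing is an element $\q$ of $\Sym^2\Lambda_\Q$. We use the same letter for its image in $H^4(X,\Q)$ and set
\[
\gamma\ :=\ (n-1)\q-\tfrac12c_2(X).
\]

\begin{thm}\label{thm-bound}
Assume that $X$ satisfies Condition \ref{cond}. The class $\gamma$ is integral, $2\gamma$ is algebraic, and $\gamma$ generates $Z^4(X)$. In particular, $Z^4(X)$ has order at most $2$.
\end{thm}

The proof is completed in section \ref{sec-proof-bound}. The {\em divisibility} of a primitive class $h\in\Lambda$ is the positive generator of the ideal $(h,\Lambda)$. It divides $2n-2$. Let $t$ be the largest divisibility of a primitive class belonging to $\NS$, and set
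\[
r\ =\ r(X)\ :=\ (2n-2)/t.
\]
The integer $r$ is the order of a natural Brauer class on $X$ (Lemma \ref{lem-order}). For a moduli space of sheaves, this class is the obstruction to the existence of a universal sheaf.

\begin{thm}\label{thm-gamma}
Assume that $X$ satisfies Condition \ref{cond}. Then $Z^4(X)=0$ in each of the following cases.
\begin{enumerate}
\item\label{case-3} $n=3$.
\item\label{case-odd} $r(X)$ is odd.
\item\label{case-moduli} $X$ is a moduli space of stable sheaves on a projective $K3$ surface, with primitive Mukai vector and generic polarization, and $4\nmid r(X)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm-gamma} is proven in section \ref{sec-proof-gamma}. We make no claim about the algebraicity of $\gamma$ in the remaining cases.

\subsection{Examples and earlier results}

\begin{cor}
The integral Hodge conjecture holds in codimension two for the following varieties.
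\begin{enumerate}
\item The very general polarized sixfold of $K3^{[3]}$-type, of any degree and divisibility.
\item The very general polarized variety of $K3^{[n]}$-type, provided the quotient of $2n-2$ by the divisibility of the polarization is odd.
\item Fine moduli spaces as in Theorem \ref{thm-gamma}(\ref{case-moduli}), and all such moduli spaces of dimension divisible by $4$, over a $K3$ surface satisfying Condition \ref{cond}.
\end{enumerate}
\end{cor}

The first case includes very general EPW cubes \cite{IKKR}. The second comprises infinitely many families for each $n$. Among them are the eightfolds of Lehn, Lehn, Sorger and van Straten \cite{LLSvS}, and all the families of dimension $\geq6$ attached to cubic fourfolds in \cite[Corollary 29.5]{BLMNPS}, for which $r$ is $1$ or $3$.

Mongardi and Ottem proved the integral Hodge conjecture for {\em curve} classes on all projective varieties of $K3^{[n]}$-type \cite{MO}, and we use their theorem. Earlier work on integral Hodge classes of degree four concerns fourfolds. Shen computed $\Hdg^4$ for a very general polarized fourfold of $K3^{[2]}$-type and proved the conjecture for the variety of lines on a very general cubic \cite[section 5]{Sh}. Novario described $\Hdg^4$ for Hilbert squares \cite{No}. With {\em rational} coefficients, the algebraicity of the classes in Theorem \ref{thm-bound} follows from the work of Markman \cite{M5} and of Charles and Markman \cite{CM}. To our knowledge, the integral conjecture in codimension two was not known for the very general member of any locally complete family of $K3^{[n]}$-type with $n\geq3$.

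\subsection{Hodge classes and the Mukai lattice}

For $n\geq4$, Markman identified $H^4(X,\Z)/\Sym^2\Lambda$ with the Mukai lattice $\tL$, and showed that the extension
\[
0\rightarrow\Sym^2\Lambda\rightarrow H^4(X,\Z)\rightarrow\tL\rightarrow0
\]
has a monodromy equivariant splitting over $\Q$, but not over $\Z$ \cite[Theorem 1.10 and section 5]{M4}. An integral Hodge class of $\tL$ therefore need not lift to an integral Hodge class of $X$. We use the denominators of the splitting to determine which ones do, and obtain generators for $\Hdg^4(X)$ (Proposition \ref{prop-generators}).

Markman also constructed a twisted sheaf $F$ on $X\times X$ \cite{M5}. Following \cite{CM}, we regard it as a correspondence. Applied to curves, it produces a twisted algebraic $K$-class for each integral Hodge class of $\tL$. Removing the twist multiplies second Chern classes by certain integers. These turn out to be the integers already forced by the extension, and so every generator other than $\gamma$ is algebraic.

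To reach $\gamma$ one has to divide the Beauville--Bogomolov class by $2$. We do so by pushing forward an exterior square of $F$. This succeeds if a certain Euler characteristic is odd, and we arrange that when $r$ is odd.

Section \ref{sec-background} collects the known results we need. The lattice of Hodge classes is computed in section \ref{sec-lattice}. Section \ref{sec-cycles} contains the construction of cycles from curves, and section \ref{sec-gamma} treats the class $\gamma$.

\subsection{Notation}

Set $N:=2n-2$. The pairing identifies $H_2(X,\Z)$ with the dual lattice $\Lambda^*\subset\Lambda_\Q$. The group $\Sym^2\Lambda$ is the symmetric {\em quotient} of $\Lambda\otimes\Lambda$. We regard $ab\in\Sym^2\Lambda_\Q$ also as the quadratic form $\phi\mapsto(a,\phi)(b,\phi)$, so that $\q(\phi)=(\phi,\phi)$. The ring of $2$-adic integers is $\Z_2$.

All varieties whose $K$-theory we use are smooth and projective, with torsion free cohomology. We write $K(Y)$ for the topological $K$-ring, on which the Chern character is then injective. Pullback and Gysin maps are $f^!$ and $f_!$, the Adams operations are $\psi^k$, and $L_b$ is the topological line bundle with first Chern class $b$. Duality $(\cdot)^\vee$ acts on $H^{2i}$ by $(-1)^i$, and $\psi^k$ acts by $k^i$. We write $\alpha\equiv_k\alpha'$ if two cohomology classes have the same components in $H^{2i}$ for all $i<k$. The projection from a product onto its second factor is $\pi$.

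\section{Universal classes and twisted sheaves}\label{sec-background}

\subsection{Summary of known results}

Fix a projective $K3$ surface $S$. The {\em Mukai lattice} $\tL$ is $K(S)$ with the even unimodular pairing $(x,y):=-\chi(x^\vee y)$. Let $\{x_j\}$ and $\{x^j\}$ be dual bases. Let $v\in\tL$ be the class of the ideal sheaf of $n$ points, so that $(v,v)=N$, and let $\cE$ be the universal ideal sheaf on $S\times S^{[n]}$. Set
\[
u(x)\ :=\ \pi_!(-x^\vee\cdot[\cE]),\qquad\mbox{so that}\qquad[\cE]=\sum_jx_j\boxtimes u(x^j).
\]
Choose a deformation from $S^{[n]}$ to $X$. Parallel transport turns $u$ into a homomorphism $u:\tL\rightarrow K(X)$.

The rank of $u(x)$ is $(v,x)$. The map $c(x):=c_1(u(x))$ restricts to an isometry from $v^\perp$ onto $\Lambda$, by which we identify the two lattices. Thus $c:\tL\rightarrow\Lambda$ is a retraction, and its kernel is generated by a class $z$ with $(v,z)=1$. Let $\bar x\in\Lambda^*$ be the orthogonal projection of $x\in\tL$. The map $x\mapsto\bar x$ is onto $\Lambda^*$, with kernel $\Z v$. Set
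\[
\delta:=c(v),\qquad B:=\delta/N,\qquad\kappa(x):=ch(u(x))e^{-B},
\]
and let $\kappa_i(x)$ be the component of $\kappa(x)$ in $H^{2i}(X,\Q)$. Then
\[
\kappa_1(x)=\bar x,\qquad c(x)=\bar x+(v,x)B.
\]
In particular, $B=-\bar z$ generates the cyclic group $\Lambda^*/\Lambda$ of order $N$.

Set $\HH:=\Sym^2\Lambda_\Q\oplus\tL_\Q$, and write $[x]$ for an element of the second summand. Define
\[
\ev:\HH\rightarrow H^4(X,\Q),\qquad\ev(s+[x]):=s+\kappa_2(x).
\]

\begin{thm}[Markman]\label{thm-known}\hfill
\begin{enumerate}
\item\label{known-gen} {\rm\cite{M2}} The ring $H^*(X,\Z)$ is torsion free and is generated by the Chern classes of the classes $u(x)$, $x\in\tL$.
\item\label{known-ev} {\rm\cite[Lemma 10]{M1}} The map $\ev$ is surjective. It is injective if $n\geq4$, and its kernel is one-dimensional if $n=3$.
\item\label{known-c2} {\rm\cite[Lemma 1.5]{M5}} We have $c_2(X)=\q-2\kappa_2(v)$. If $n=3$, then $3c_2(X)=4\q$.
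\item\label{known-F} {\rm\cite[Proposition 1.2, Theorem 1.4, Lemma 3.2]{M5}} The class
\[
\Theta\ :=\ \sum_j\kappa(x_j)^\vee\boxtimes\kappa(x^j)
\]
is a sum of Hodge classes on $X\times X$. There is a twisted coherent sheaf $F$ of rank $N$ on $X\times X$, whose normalized Chern character $\kappa(F)=ch(F)e^{-c_1(F)/N}$ satisfies $\kappa(F)\equiv_{2n}\Theta$.
\item\label{known-univ} {\rm(\cite{M3}, in the form of \cite[Theorems 2.4 and 2.9]{Ob})} The integral over $X$ of a fixed polynomial in the classes $\kappa_i(y_1),\dots,\kappa_i(y_m)$, $i\geq0$, and in the Chern classes of $X$, is invariant under the stabilizer of $v$ in $O(\tL\otimes\mathbb C)$, acting on $(y_1,\dots,y_m)$. It does not depend on $S$.
\end{enumerate}
\end{thm}

Part \ref{known-F} is stated in \cite{M5} for the parallel transport of $\kappa(E)$, where $E$ is the relative first extension sheaf of two copies of $\cE$. The class of $E$ on $S^{[n]}\times S^{[n]}$ is $\sum_ju(x_j)^\vee\boxtimes u(x^j)+[\cO_\Delta]$. Hence $\kappa(E)=\Theta+ch(\cO_\Delta)$, which gives the formulation above.

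Give $\tL$ the Hodge structure which extends that of $\Lambda$ and for which $v$ has type $(1,1)$. The K\"unneth components of $\Theta$ in $H^0\otimes H^4$ and $H^2\otimes H^4$ are Hodge classes. So $\kappa_2$, and with it $\ev$, is a morphism of Hodge structures, up to a Tate twist of $\tL$.

Let $\cN\subset\tL$ be the lattice of integral classes of type $(1,1)$. The group $\cN/(\Z v\oplus\NS)$ is isomorphic both to $(v,\cN)/N\Z$ and to $(\Lambda^*\cap\NS_\Q)/\NS$. The latter is cyclic of order $t$. Hence $(v,\cN)=r\Z$. Choose $y_0\in\cN$ with $(v,y_0)=r$, and set
\begin{equation}\label{eq-b}
b\ :=\ c(y_0)\ =\ \bar y_0+rB.
\end{equation}
Then $\cN=\NS\oplus\Z y_0$ and $\bar y_0\in\NS_\Q$.

\begin{lem}\label{lem-order}
No prime factor of $r$ divides the image of $b$ in $\Lambda/\NS$. Consequently, $B$ has order $r$ in the Brauer group $\Lambda_\Q/(\Lambda+\NS_\Q)$.
\end{lem}

\begin{proof}
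We have $y_0=b+rz$. Suppose that a prime $p$ divides $r$ and that $b-w\in p\Lambda$, with $w\in\NS$. Then $(y_0-w)/p$ belongs to $\cN$ and has pairing $r/p$ with $v$, which is impossible.
\end{proof}

\subsection{Twisted algebraic classes}

A class $\beta\in H^2(Y,\Q)$ determines a Brauer class on $Y$, together with a topological trivialization of it. A coherent sheaf twisted by this Brauer class thus has a class in $K(Y)$ \cite[section 1]{HS}. Let $K_\beta(Y)\subset K(Y)$ be the subgroup generated by these classes. In particular, $K_0(Y)$ is the image of the algebraic $K$-ring, so the Chern classes of its elements are algebraic. We use the following standard properties, the first of which fixes our sign convention.
\begin{enumerate}
\item[(K1)] If $\xi\in K_\beta(Y)$, then $ch(\xi)e^{-\beta}$ is a sum of Hodge classes.
\item[(K2)] $K_{\beta+a}=L_aK_\beta$ if $a$ is integral, and $K_{\beta+\beta'}=K_\beta$ if $\beta'\in\NS(Y)_\Q$.
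\item[(K3)] $K_\beta K_{\beta'}\subset K_{\beta+\beta'}$ and $K_\beta^\vee=K_{-\beta}$. The exterior power $\lambda^k$ and the operation $\psi^k$ map $K_\beta$ to $K_{k\beta}$.
\item[(K4)] $f^!K_\beta\subset K_{f^*\beta}$ for a morphism $f$, and $\pi_!K_{\pi^*\beta}\subset K_\beta$.
\end{enumerate}
If $\xi\in K_\beta$ has rank $\rho\neq0$, then $K_\beta=K_{c_1(\xi)/\rho}$, by (K1) and (K2).

A twist of odd order disappears over $\Z_2$:

\begin{lem}\label{lem-untwist}
Let $\xi\in K_\beta(Y)$. Suppose that $m\beta-a\in\NS(Y)_\Q$, where $m$ is an odd positive integer and $a\in H^2(Y,\Z)$. Then $ch(\xi)e^{-a/m}$ is the Chern character of an element of $K_0(Y)\otimes\Z_2$.
\end{lem}

\begin{proof}
The class $L_a^{-1}\psi^m(\xi)$ belongs to $K_0(Y)$, and its Chern character is $\psi^m(ch(\xi)e^{-a/m})$. The eigenvalues of $\psi^m$ on the finitely generated free abelian group $K_0(Y)$ are powers of $m$. Hence $\psi^m$ is invertible on $K_0(Y)\otimes\Z_2$.
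\end{proof}

\section{The lattice of integral Hodge classes}\label{sec-lattice}

We assume Condition \ref{cond} from now on. For $x\in\tL$ set
\[
C(x)\ :=\ \tfrac12c(x)^2-[x]-B\bar x-\tfrac12(v,x)B^2\ \in\ \HH.
\]
Expanding $ch(u(x))=\kappa(x)e^B$ gives $\ev(C(x))=c_2(u(x))$. This is the comparison between the integral structure and the rational splitting made in \cite[section 5]{M4}. Note that
\[
C(x+x')=C(x)+C(x')+c(x)c(x').
\]
So the elements $C(x)+s$, with $x\in\tL$ and $s\in\Sym^2\Lambda$, form a lattice $\HH_\Z\subset\HH$. It is mapped onto $H^4(X,\Z)$ by $\ev$, by Theorem \ref{thm-known}(\ref{known-gen}). Set
\[
\cH\ :=\ \HH_\Z\cap\left(\Q\q\oplus\Sym^2\NS_\Q\oplus\cN_\Q\right).
\]
For $\alpha\in\cH_\Q$, let $\nu(\alpha)$ be {\em twice} the coefficient of $\q$ in this decomposition.

\begin{lem}\label{lem-onto}
$\ev(\cH)=\Hdg^4(X)$.
\end{lem}

\begin{proof}
There are no non-zero Hodge classes in $\NS_\Q\otimes T_\Q$, and those in $\Sym^2T_\Q$ correspond to self-adjoint endomorphisms of $T_\Q$. So $\cH_\Q$ is the space of all Hodge classes of $\HH$, by Condition \ref{cond}. The kernel of $\ev$ is contained in $\Q\q\oplus\Q[v]$, by parts \ref{known-ev} and \ref{known-c2} of Theorem \ref{thm-known}. Every lift to $\HH_\Z$ of an integral Hodge class is therefore itself a Hodge class.
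\end{proof}

We list some elements of $\cH$. As $\tL$ is even and unimodular, $\sum_jx_jx^j$ is divisible by $2$ in $\Sym^2\tL$. Hence
\[
\sigma\ :=\ \tfrac12\sum_jc(x_j)c(x^j)\ =\ \tfrac12(\q+NB^2)
\]
belongs to $\Sym^2\Lambda$. For $w\in\NS$, define
\[
\begin{array}{lllll}
\omega&:=&2N\sigma-\delta^2&=&N\q,\\[2pt]
\hat\gamma&:=&(N-1)\sigma-C(v)&=&[v]+\frac{N-1}{2}\q,\\[2pt]
A(w)&:=&rC(w)+bw&=&-r[w]+\frac r2w^2+\bar y_0w,\\[2pt]
D&:=&rC(y_0)-\frac{r-1}{2}b^2&=&-r[y_0]+\frac12\bar y_0^{\,2}.
\end{array}
\]
The last two equalities use (\ref{eq-b}). The right column shows that all four are Hodge classes. The middle column shows that $\omega$, $\hat\gamma$, $A(w)$ and $2D$ lie in $\HH_\Z$, and so does $D$ if $r$ is odd. Theorem \ref{thm-known}(\ref{known-c2}) gives $\ev(\hat\gamma)=\gamma$. In particular, $\gamma$ is integral.

\begin{prop}\label{prop-generators}
The function $\nu$ is integer valued on $\cH$. The lattice $\cH$ is generated by $\Sym^2\NS$, $\omega$, $\hat\gamma$, the classes $A(w)$ for $w\in\NS$, and one more class, which is $D$ if $r$ is odd and $2D$ if $r$ is even.
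\end{prop}

\begin{proof}
Let $\alpha\in\cH$. Its component in $\tL$ belongs to $\cN$, so
\[
\alpha=C(w)+kC(y_0)+s,\qquad w\in\NS,\quad k\in\Z,\quad s\in\Sym^2\Lambda.
\]
Subtracting $\frac1rA(w)+\frac krD$, we obtain
\begin{equation}\label{eq-sym}
s-\frac1rbw+\frac{k(r-1)}{2r}b^2\ \in\ \frac{\nu(\alpha)}{2}\q+\Sym^2\NS_\Q.
\end{equation}

Set $T':=T_\Q\cap\Lambda^*=\operatorname{Hom}(\Lambda/\NS,\Z)$. For $\phi\in T'$, let $\partial_\phi:\Sym^2\Lambda_\Q\rightarrow\Lambda_\Q$ be given by $\partial_\phi(aa')=(\phi,a)a'+(\phi,a')a$. It maps $\Sym^2\Lambda$ to $\Lambda$, annihilates $\Sym^2\NS_\Q$, and sends $\q$ to $2\phi$. Applying it to (\ref{eq-sym}) yields
\begin{equation}\label{eq-cong}
\nu(\alpha)\phi\ \equiv\ \frac{(\phi,b)}{r}\bigl(k(r-1)b-w\bigr)\pmod\Lambda.
\end{equation}
The rank of $T'$ is at least $2$, so it contains a primitive element $\phi$ with $(\phi,b)=0$. This $\phi$ is primitive in $\Lambda^*$ as well, and (\ref{eq-cong}) shows that $\nu(\alpha)\in\Z$.

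The integers $\nu(\omega)=2N$ and $\nu(\hat\gamma)=N-1$ are coprime. We may thus assume that $\nu(\alpha)=0$. By Lemma \ref{lem-order} there is a $\phi\in T'$ with $(\phi,b)$ prime to $r$. For this $\phi$, the congruence (\ref{eq-cong}) gives $kb+w\in r\Lambda$. Pairing with $\phi$ shows that $k=rk_0$ for an integer $k_0$. Then $w=rw_0$, with $w_0\in\NS$.

Now project (\ref{eq-sym}) to $\Sym^2(\Lambda/\NS)_\Q$. We find that the image of $\frac{k_0(r-1)}{2}b^2$ is integral. If $r$ is even, the image of $b^2$ is not divisible by $2$, by Lemma \ref{lem-order}, and so $k_0$ is even. In either case $k_0D$ is an integer multiple of the last generator in the statement. Finally, $\alpha-A(w_0)-k_0D$ lies in $\Sym^2\Lambda\cap\Sym^2\NS_\Q=\Sym^2\NS$.
\end{proof}

\section{Algebraic cycles via curves}\label{sec-cycles}

Theorem \ref{thm-known}(\ref{known-F}) describes only the normalized Chern character of $F$. In section \ref{sec-class-F} we recover its twist from integrality. In section \ref{sec-proof-bound} we apply $F$ to curves and prove Theorem \ref{thm-bound}.

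\subsection{The twist of the sheaf $F$}\label{sec-class-F}

We write classes in $H^2(X\times X,\Q)$ as pairs.

\begin{prop}\label{prop-V}
There is a class $V\in K_{(-B,B)}(X\times X)$ satisfying
\[
ch(V)\ \equiv_{2n}\ \sum_jch(u(x_j))^\vee\boxtimes ch(u(x^j)).
\]
\end{prop}

\begin{proof}
The Brauer class of $F$ is torsion and $H^3(X\times X,\Z)=0$, so it comes from a rational class of degree two. Let $V\in K(X\times X)$ be the resulting class of $F$, and write $c_1(V)=(-d_1,d_2)$. Then $V$ belongs to $K_{(-d_1,d_2)/N}$ and
\begin{equation}\label{eq-chV}
ch(V)\ \equiv_{2n}\ \sum_j\bigl(\kappa(x_j)e^{d_1/N}\bigr)^\vee\boxtimes\kappa(x^j)e^{d_2/N}.
\end{equation}
Both statements persist if $V$ is multiplied by a topological line bundle. So it suffices to prove that $d_1\equiv d_2\equiv\delta$ modulo $N\Lambda$. Dualizing $V$ and exchanging the two factors preserves the form of (\ref{eq-chV}) and exchanges $d_1$ with $d_2$. We need therefore only treat $d_2$.

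Let $g:\Sigma\rightarrow X$ be a continuous map from a compact Riemann surface, representing $\phi\in\Lambda^*$. Every $\phi$ arises in this way. Set
\[
V_g\ :=\ \pi_!(g\times1)^!V\ \in\ K(X).
\]
Riemann--Roch and (\ref{eq-chV}) give
\begin{equation}\label{eq-Vg}
ch(V_g)\equiv_{2n-1}\kappa(x_g)e^{d_2/N},\qquad x_g:=-\phi+t_gv,
\end{equation}
where $t_g:=\chi(\cO_\Sigma)-(\phi,d_1)/N\in\frac1N\Z$. In particular,
\begin{equation}\label{eq-c1}
c_1(V_g)=-\phi+t_gd_2\ \in\ \Lambda.
\end{equation}
Take $\phi=B$. Then $B$, which has order $N$ in $\Lambda_\Q/\Lambda$, is a multiple of $d_2/N$ in that group. After multiplying $V$ by a line bundle, we may thus assume that $d_2=k\delta$, with $k$ prime to $N$.

Next take $\phi=-a$, with $a\in\Lambda$. Now (\ref{eq-c1}) forces $t_g$ to be an integer. Subtract from $V_g$ the multiple $t_gV|_{\{pt\}\times X}$. The result is an element of $K(X)$ whose Chern character is $\equiv_3\kappa(a)e^{kB}$. Its second Chern class differs from that of $u(a)$ by $(1-k)Ba$. Hence
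\[
\tfrac{k-1}{N}\,\delta a\ \in\ H^4(X,\Z)\qquad\mbox{for all }a\in\Lambda.
\]

It remains to find $a$ such that $\delta a$ is primitive, and we may do so on $S^{[n]}$. There $\delta$ is, up to sign, half the class of the divisor of non-reduced subschemes. Choose a class $a\in H^2(S,\Z)\subset\Lambda$ and a topological $2$-cycle $\Gamma$ in $S$ on which $a$ has degree $1$. Choose $n-2$ distinct points outside $\Gamma$. Consider the subschemes consisting of a length two subscheme supported at the first point, the other $n-3$ points, and a point of $\Gamma$. They form a $4$-cycle $\mathbb P^1\times\Gamma$, on which $\delta a$ has degree $\pm1$. Hence $k\equiv1$ modulo $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bound}}\label{sec-proof-bound}

\begin{prop}\label{prop-uprime}
For every $x\in\cN$ there is a class $u'(x)\in K_B(X)$ with $ch(u'(x))\equiv_{2n-1}ch(u(x))$.
\end{prop}

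\begin{proof}
The elements $x$ with this property form a subgroup of $\cN$. Let $V$ be the class of Proposition \ref{prop-V}. Its restriction to $\{pt\}\times X$ shows that the subgroup contains $v$.

Let $g:\Sigma\rightarrow X$ be the normalization of an irreducible curve of class $\phi$. The class $g^*B$ has type $(1,1)$, so $V_g\in K_B(X)$, by (K2) and (K4). In (\ref{eq-Vg}) we now have $d_1=d_2=\delta$, and $(x_g,x)=\chi(g^!u(x)^\vee)$ is an integer for every $x\in\tL$. Hence $x_g\in\cN$, and we may take $u'(x_g):=V_g$. Note that $\bar x_g=-\phi$.

By the theorem of Mongardi and Ottem \cite[Theorem 0.1]{MO}, classes of curves generate the group $\Lambda^*\cap\NS_\Q\cong\cN/\Z v$ of Hodge classes in $H_2(X,\Z)$. So $v$ and the classes $x_g$ generate $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Let $w\in\NS$. The following classes belong to $K_0(X)$, by (K2), (K3) and (\ref{eq-b}). We list the components of their Chern characters in $H^2$ and $H^4$.
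\[
\begin{array}{l|c|l}
&ch_1&ch_2\\ \hline
u'(v)\,u'(v)^\vee&0&2N\kappa_2(v)\\
u'(w)\,u'(y_0)^\vee&rw&r\kappa_2(w)-\bar y_0w\\
u'(y_0)\,u'(y_0)^\vee&0&2r\kappa_2(y_0)-\bar y_0^{\,2}\\
L_b^{-1}\psi^r(u'(y_0))&0&r^2\kappa_2(y_0)-\frac r2\bar y_0^{\,2}
\end{array}
\]
Their second Chern classes $\frac12ch_1^2-ch_2$ are algebraic. They are, in order,
\[
Nc_2(X)-\ev(\omega),\qquad\ev(A(w))+\tbinom r2w^2,\qquad\ev(2D),\qquad\ev(rD).
\]
Hence $\ev(\omega)$, $\ev(A(w))$ and $\ev(2D)$ are algebraic, and so is $\ev(D)$ if $r$ is odd. Products of divisor classes are algebraic. Lemma \ref{lem-onto} and Proposition \ref{prop-generators} now show that $\gamma$ generates $Z^4(X)$. Finally, $2\gamma=\ev(\omega)-c_2(X)$ is algebraic.
\end{proof}

\section{The class $\gamma$}\label{sec-gamma}

If $n=3$, then $\gamma=c_2(X)$, by Theorem \ref{thm-known}(\ref{known-c2}). This proves case \ref{case-3} of Theorem \ref{thm-gamma}. We assume from now on that $n\geq4$, and identify $\HH$ with $H^4(X,\Q)$ via $\ev$.

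\subsection{A parity criterion}

If $s\in\Sym^2\Lambda_\Q$ is the first component of a Hodge class $\alpha$, then
\begin{equation}\label{eq-nu}
s(a)=\tfrac12\nu(\alpha)(a,a)\qquad\mbox{for all }a\in T.
\end{equation}
Let $K^{h}(X)\subset K(X)$ be the saturated subgroup of elements whose Chern character is a sum of Hodge classes. For $G\in K^h(X)$ set
\[
\nu(G):=\nu(ch_2(G))=-\nu(c_2(G)).
\]
This is a homomorphism to $\Z$, by Proposition \ref{prop-generators}. Extend it $\Z_2$-linearly.

\begin{lem}\label{lem-parity}
If $\nu(G)$ is a unit for some $G\in K_0(X)\otimes\Z_2$, then $\gamma$ is algebraic.
\end{lem}

\begin{proof}
By linearity, $\nu$ takes an odd value on some $G\in K_0(X)$. All the generators in Proposition \ref{prop-generators}, other than $\gamma$, are algebraic and have even $\nu$. So $c_2(G)$ is the sum of an odd multiple of $\gamma$ and an algebraic class. We conclude, since $2\gamma$ is algebraic.
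\end{proof}

Let $W\in K(X\times X)\otimes\Z_2$ and $a\in\Lambda$. Take the component of $ch(W)$ in $H^*(X)\otimes H^2(X)$ and pair its second factor with $a$. Denote the result by $P_W(a)\in H^*(X,\Q_2)$.

\begin{lem}\label{lem-criterion}
Let $W\in K_0(X\times X)\otimes\Z_2$ and $\xi\in K_0(X)\otimes\Z_2$. Suppose that there is a unit $\theta\in\Z_2$ with
\[
\int_XP_W(a)^2\,ch(\xi)\,td_X\ =\ \theta\cdot(a,a)\qquad\mbox{for all }a\in T.
\]
Then $\gamma$ is algebraic.
\end{lem}

\begin{proof}
Subtracting $W|_{X\times\{pt\}}\boxtimes1$ from $W$ does not change $P_W$. We may thus assume that $ch(W)$ has no component in $H^*\otimes H^0$. Pull $\xi$ back from the first factor and set
\[
G':=\pi_!(W^2\xi),\qquad G'':=\pi_!(\psi^2(W)\xi).
\]
The identity $W^2-\psi^2W=2\lambda^2W$ shows that $G:=(G'-G'')/2$ belongs to $K_0(X)\otimes\Z_2$.

By Riemann--Roch, $ch_2(G')$ lies in $\Sym^2\Lambda\otimes\Q_2$, and its value at $a$ is the integral in the statement. So $\nu(G')=2\theta$, by (\ref{eq-nu}).

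Write $W=\sum_iw_i\boxtimes w_i'$, using the K\"unneth theorem in topological $K$-theory. Then $G''=\psi^2(\eta)$, where $\eta:=\sum_i\chi(\psi^2(w_i)\xi)\,w_i'$. The components of $ch(\eta)$ are proportional to those of $ch(G'')$, so $\eta\in K^h(X)\otimes\Z_2$. Hence $\nu(G'')=4\nu(\eta)\in4\Z_2$.

It follows that $\nu(G)\equiv\theta$ modulo $2$, and Lemma \ref{lem-parity} applies.
\end{proof}

\subsection{Two Euler characteristics}

\begin{lem}\label{lem-euler}
Let $a,y\in\tL\otimes\Q_2$ satisfy $(a,v)=(a,y)=0$, and write $(y,y)=2m$.
\begin{enumerate}
\item If $(v,y)=-2$, then
\[
\int_X\kappa(a)^2e^{\bar y}\,td_X=\binom{m+n-1}{n-1}(a,a).
\]
\item If $(v,y)=-3$, then
\[
\int_X\kappa(a)^2\kappa(y)e^{\bar y}\,td_X=\left[(2m+3)\binom{m+n-2}{n-2}-3\binom{m+n-1}{n-1}\right](a,a).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm-known}(\ref{known-univ}) and the first fundamental theorem for the orthogonal group, each integral is a polynomial, with rational coefficients, in the pairings among $v$, $a$ and $y$. It is homogeneous of degree two in $a$. Under our hypotheses it is therefore $(a,a)$ times a polynomial in $m$. So it suffices to verify the formulas on one Hilbert scheme $S^{[n]}$, with $(a,a)\neq0$, for infinitely many $m$.

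Choose $S$ with two orthogonal divisor classes $a$ and $\ell$ of non-zero squares. We let $\ell$ range over the multiples of a fixed class. Regard $a$ as the element of $K(S)$ with Chern character $(0,a,0)$. For $k=2,3$, let $y$ have Chern character $(0,-\ell,k)$. Then $(v,y)=-k$ and $\ell^2=2m$.

Write $x^{[n]}$ for the tautological class associated to $x\in K(S)$. Let $L$ be the line bundle on $S$ with class $\ell$, and $L_{(n)}$ the line bundle on $S^{[n]}$ induced by $L^{\boxtimes n}$. We have
\[
u(a)=-a^{[n]},\qquad u(y)=(y^\vee)^{[n]}-k,\qquad c_1(L_{(n)})=c(y)=\bar y-kB.
\]
The exponentials of $B$ cancel, and the two integrals are
\[
I_n:=\chi\bigl((a^{[n]})^2L_{(n)}\bigr)\qquad\mbox{and}\qquad\chi\bigl((a^{[n]})^2(y^\vee)^{[n]}L_{(n)}\bigr)-3I_n.
\]

Set $s_j:=\binom{\chi(L)+j-1}{j}$. Scala's formula \cite{Sc1,Sc2} states that
\[
\chi\bigl(x^{[n]}x'^{[n]}L_{(n)}\bigr)=\chi(xL)\chi(x'L)s_{n-2}+\chi(xx'L)s_{n-1}-\chi(xx'L^2)s_{n-2}.
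\]
Here $\chi(L)=m+2$, $\chi(aL)=0$, and $\chi(a^2L^j)=(a,a)$ for all $j$. Hence
\[
I_n=(s_{n-1}-s_{n-2})(a,a)=\binom{m+n-1}{n-1}(a,a).
\]

Triple products were computed by Krug \cite{Kr}. The case we need has a short proof. Let $p$, $p'$, $\rho$ be the maps from the nested Hilbert scheme $S^{[n-1,n]}$ to $S^{[n]}$, $S^{[n-1]}$, $S$. The map $(p,\rho)$ is a resolution of the universal subscheme, which has rational singularities \cite{So}. Hence $x^{[n]}=p_!\rho^!x$. Moreover, $p^*L_{(n)}=p'^*L_{(n-1)}\otimes\rho^*L$, and $p^!a^{[n]}-p'^!a^{[n-1]}$ is the product of $\rho^!a$ with a line bundle \cite[section 2]{EGL}. Now $a\cdot y^\vee=0$ in $K(S)$, and $(p',\rho)$ is a birational morphism of smooth varieties. The projection formula gives
\[
\chi\bigl((a^{[n]})^2(y^\vee)^{[n]}L_{(n)}\bigr)=\chi(y^\vee L)\,I_{n-1}=(2m+3)I_{n-1}.\qedhere
\]
\end{proof}

The coefficient of $(a,a)$ in the first formula is $1$ if $m=0$. In the second it is $2n-5$ if $m=1$. One of these two cases is always available when $r$ is odd.

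\begin{lem}\label{lem-y}
If $r$ is odd, there is a class $y\in\cN\otimes\Z_2$ such that the pair $((v,y),(y,y))$ is $(-2,0)$ or $(-3,2)$.
\end{lem}

\begin{proof}
The plane $\Pi:=\Z_2v+\Z_2y_0$ is even and unimodular. Set $d:=r^2-N(y_0,y_0)$. Then $d$ is congruent to $1$ or $5$ modulo $8$.

In the first case $d$ is a square, and $\Pi$ has a basis of two isotropic vectors. The pairing of $v$ with one of them is a unit. Take $y$ to be a suitable multiple of that vector.

In the second case $n-1$ is odd, so $9-2N\equiv5$ modulo $8$. Hence $9-2N=f^2d$ for a unit $f\in\Z_2$. Set $y:=fy_0-\frac{3+fr}{N}v$. It belongs to $\Pi$, since $3+fr$ is even and $N/2$ is odd. We have $(v,y)=-3$ and $9-N(y,y)=f^2d$. Thus $(y,y)=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gamma}}\label{sec-proof-gamma}

Case \ref{case-3} was settled above. By Theorem \ref{thm-bound}, it remains to prove that $\gamma$ is algebraic in the other two cases. Set
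\[
\kappa'(x)\ :=\ ch(u(x))e^{-b/r}\ =\ \kappa(x)e^{-\bar y_0/r}.
\]

\medskip\noindent{\bf Case \ref{case-odd}: $r$ is odd.}

\smallskip\noindent{\bf Step I:} We reduce to the case where the endomorphism field of $T_\Q$ is $\Q$. Adding to $y_0$ a large multiple of an ample class, we may assume that $\bar y_0$ is ample. Place $X$ in a locally complete smooth projective family over an irreducible base, polarized by a multiple of $\bar y_0$. The classes $\gamma$ of the fibers form a flat section. The locus where this section is algebraic is a countable union of closed subvarieties, by the properness of relative Hilbert schemes. So it suffices to treat a very general fiber. Its endomorphism field is $\Q$, and its invariant $r$ is odd, as $y_0$ remains of type $(1,1)$.

\smallskip\noindent{\bf Step II:} We construct $\xi$. Let $y$ be as in Lemma \ref{lem-y}, and set
\[
w\ :=\ y-\tfrac{(v,y)}{r}y_0\ =\ \bar y-\tfrac{(v,y)}{r}\bar y_0\ \in\ \NS\otimes\Z_2.
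\]
The binomial series defines $2$-adic powers of line bundles, so $e^w$ is the Chern character of an element of $K_0(X)\otimes\Z_2$. If $(v,y)=-2$, let $\xi$ be this element. If $(v,y)=-3$, Proposition \ref{prop-uprime} and Lemma \ref{lem-untwist} provide $\xi\in K_0(X)\otimes\Z_2$ with $ch(\xi)\equiv_{2n-1}\kappa'(y)e^w$.

For $a\in T$ the class $\kappa'(a)^2$ starts in $H^4$. So the components of $ch(\xi)$ in $H^{4n-2}$ and $H^{4n}$ do not affect the following integral. The exponentials of $\bar y_0$ cancel, and Lemma \ref{lem-euler} gives
\begin{equation}\label{eq-theta}
\int_X\kappa'(a)^2\,ch(\xi)\,td_X=\theta_0\cdot(a,a),\qquad\theta_0\in\{1,\,2n-5\}.
\end{equation}

\smallskip\noindent{\bf Step III:} We construct $W$. Apply Lemma \ref{lem-untwist} to the dual of the class $V$ of Proposition \ref{prop-V}. We get $W\in K_0(X\times X)\otimes\Z_2$ with
\[
ch(W)\ \equiv_{2n}\ \sum_j\kappa'(x_j)\boxtimes\kappa'(x^j)^\vee.
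\]
The right hand side is a sum of Hodge classes, by Theorem \ref{thm-known}(\ref{known-F}). It is also the Chern character of an element of $K(X\times X)\otimes\Z_2$, since $r$ is odd.

Let $\epsilon$ be the component in $H^{4n}$ of the difference of the two sides. On a space with torsion free cohomology, the lowest term of a Chern character is integral \cite{AH}. So $\epsilon$ is a $\Z_2$-linear combination of integral Hodge classes. Its K\"unneth component in $H^{4n-2}\otimes H^2$ is an endomorphism of $\Lambda\otimes\Z_2$. By Step I, it acts on $T$ as a scalar $\mu\in\Z_2$.

For $a\in T$ we thus have $P_W(a)\equiv_{2n}-\kappa'(a)+\epsilon_a$, where $\epsilon_a\in H^{4n-2}(X,\Z_2)$ satisfies $\int_X\epsilon_a\,a=\mu\cdot(a,a)$. The lowest term of $\kappa'(a)$ is $a$. Combining this with (\ref{eq-theta}), we find
\[
\int_XP_W(a)^2\,ch(\xi)\,td_X=\bigl(\theta_0-2\mu\operatorname{rank}(\xi)\bigr)(a,a).
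\]
The coefficient is a unit. Hence $\gamma$ is algebraic, by Lemma \ref{lem-criterion}.

\medskip\noindent{\bf Case \ref{case-moduli}: $X$ is a moduli space of sheaves on $S$.}

By the previous case we may assume that $r\equiv2$ modulo $4$. There is a parallel transport from $S^{[n]}$ to $X$ which, together with an isometry of $K(S)$, takes the class of the universal ideal sheaf to a topological class of the twisted universal sheaf of $X$ \cite[Theorems 1.2 and 1.6]{M3}. We may therefore let $v$ be the Mukai vector of $X$, and define $u$ by the class $[\cE]$ of that twisted sheaf. Since $u(v)$ has rank $N$ and first Chern class $NB$, the class $[\cE]$ belongs to $K_{\pi^*B}(S\times X)$.

The class $\pi_!\lambda^2[\cE]$ belongs to $K_{2B}(X)$. Lemma \ref{lem-untwist}, with $m=r/2$, provides $G\in K_0(X)\otimes\Z_2$ whose Chern character is $ch(\pi_!\lambda^2[\cE])e^{-2b/r}$. Explicitly,
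\[
ch(G)=\tfrac12\sum_{i,j}\chi(x_ix_j)\,\kappa'(x^i)\kappa'(x^j)-\tfrac12\sum_j\chi(\psi^2x_j)\,\psi^2\kappa'(x^j).
\]
So $ch_2(G)$ is the sum of $s:=\frac12\sum_{i,j}\chi(x_ix_j)\kappa'_1(x^i)\kappa'_1(x^j)$ and a class $\kappa'_2(x)$, with $x\in\tL_\Q$. The component of $\kappa'_2(x)$ in $\Sym^2\Lambda_\Q$ is divisible by $\bar y_0$, and hence vanishes on $T$.

Let $a\in T$. Then $(\kappa'_1(x^i),a)=(x^i,a)$. Furthermore, $a^\vee=-a$ in $K(S)$, since $T$ is the transcendental lattice of $S$. Hence
\[
s(a)=\tfrac12\chi(a\cdot a)=\tfrac12(a,a).
\]
Equation (\ref{eq-nu}) gives $\nu(G)=1$, and $\gamma$ is algebraic, by Lemma \ref{lem-parity}. \qed

\end{document}
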